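\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Smoothness of the \'Alvarez class]{Smoothness of the \'Alvarez class \\ under deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C12; Secondary: 58H15, 26E10}

\begin{abstract}
The \'Alvarez class of a Riemannian foliation on a closed manifold $M$ is the obstruction in $H^1(M;\R)$ to making all leaves minimal. A theorem of Nozawa states that it is continuous in smooth families. We deduce that it is of class $C^\infty$ in every smooth family and real analytic in every analytic family. An auxiliary proposition in the proof of Nozawa's theorem fails, as we show by an example, so we also prove statements which do not use that theorem. Continuity along analytic arcs implies smoothness. The class is smooth on each level set of the first basic Betti number. In analytic families it agrees generically with an analytic map. It is smooth everywhere if $\pi_1M$ has no non-abelian free subgroup.
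\end{abstract}
\maketitle

\section{Introduction}

\subsection*{The \'Alvarez class in families}
A Riemannian foliation $\F$ of a closed connected manifold $M$ has a canonical class $\xi(\F)\in H^1(M;\R)$, its \'Alvarez class. The following facts are known.
\begin{itemize}
\item $\xi(\F)=0$ exactly when the leaves are minimal for some metric (\'Alvarez L\'opez \cite{AL1}).
\item The periods of $\xi(\F)$ are given by the determinant of the monodromy of Molino's commuting sheaf (\'Alvarez L\'opez \cite{AL2}).
\item The periods are logarithms of algebraic integers if $\pi_1M$ is polycyclic or $\F$ has polynomial growth (Nozawa \cite{N2}).
\item The class is not constant in some families of solvable Lie foliations constructed by Meigniez \cite{Me}; see \cite[Section 7.3]{N1}.
\end{itemize}
Let $\{\F^t\}_{t\in U}$ be a smooth family of Riemannian foliations of $M$ over an open set $U\subset\R^\ell$, and put $\xi(t)=\xi(\F^t)$. To our knowledge, the best general result on this map is the following.

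\begin{theorem}[Nozawa {\cite[Theorem 1]{N1}}]\label{thm:N}
The map $\xi\colon U\to H^1(M;\R)$ is continuous.
\end{theorem}

\subsection*{A smoothness theorem}
From Theorem~\ref{thm:N} we derive the optimal regularity.

\begin{theorem}\label{thm:main}
The map $\xi$ is of class $C^\infty$. It is real analytic if the family is analytic in $t$.
\end{theorem}

The first assertion cannot be strengthened. In Meigniez's families some period has a nonzero derivative along some curve. Reparametrizing this curve realizes any smooth germ, up to an additive constant, as a period of $\xi$.

The difficulty is that the objects which define $\xi(t)$ jump with $t$. The dimension of the leaf closures can jump at a dense set of parameters, as it does for linear flows on $T^2$. The basic Betti number $b_1(t)=\dim H^1_b(M/\F^t)$ can also jump \cite[Section 7.4]{N1}.

\subsection*{Results which do not use the continuity theorem}
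The next four theorems are proved independently of Theorem~\ref{thm:N}.

\begin{theorem}\label{thm:arc}
If $\xi$ is not of class $C^\infty$, then a component of the transverse orthonormal frame bundle of some $\F^t$ carries an analytic one-parameter family of transverse parallelisms whose \'Alvarez class is discontinuous.
\end{theorem}

\begin{theorem}\label{thm:strata}
The function $b_1$ is upper semicontinuous. Near each $t_0$, the map $\xi$ agrees on $\{t\mid b_1(t)=b_1(t_0)\}$ with a smooth map, which is analytic if the family is. In particular, $\xi$ is smooth on the open dense set where $b_1$ is locally constant.
\end{theorem}

\begin{theorem}\label{thm:analytic}
Let the family be analytic and $U$ connected. The set $U^*$ where $b_1$ is minimal is the complement of a proper analytic subset, and $\xi|_{U^*}$ extends to an analytic map $\Xi$ on $U$.
\end{theorem}

\begin{theorem}\label{thm:free}
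If $\pi_1M$ has no non-abelian free subgroup, then $\xi$ is of class $C^\infty$, and it is analytic if the family is.
\end{theorem}

Theorem~\ref{thm:main} follows at once. Theorem~\ref{thm:N} excludes the discontinuous family of Theorem~\ref{thm:arc}, and it gives $\xi=\Xi$ in Theorem~\ref{thm:analytic}.

\subsection*{A reservation about the continuity theorem}
The proof of Theorem~\ref{thm:N} in \cite{N1} goes through Proposition~21 of that paper. Section~\ref{sec:example} gives a counterexample to this proposition as stated. It is not a counterexample to Theorem~\ref{thm:N}, and we know of none. However, we have replaced the argument only under the hypothesis of Theorem~\ref{thm:free}. In full generality, what we prove is therefore that Theorems~\ref{thm:N} and~\ref{thm:main} are \emph{equivalent}. The following test case shows what is at stake.

\begin{question}
Can a non-minimizable $\mathfrak{sl}_2(\R)$-Lie foliation of a closed manifold be the limit, in a smooth family, of $\mathfrak{sl}_2(\R)$-Lie foliations with dense leaves?
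\end{question}

\noindent The latter are minimizable, so Theorem~\ref{thm:N} says no. We have no independent proof of this.

\subsection*{Method and earlier ideas}
Section~\ref{sec:eigen} characterizes $\xi$ as the centre of symmetry of a principal eigenvalue. A diffusion which preserves basic functions was used earlier by Mason \cite{Ma}, and the symmetry is of Gallavotti--Cohen type \cite{LS}. Section~\ref{sec:rational} deduces that $\xi$ is locally a quotient of analytic functions on analytic strata, like the continuous rational functions of \cite{KN}. Section~\ref{sec:model} adapts Kuranishi's method \cite{Ku} to factor a smooth family through a finite-dimensional analytic set. Its first step is the family version of Molino's theory from \cite[Section 6]{N1}. Section~\ref{sec:smooth} returns to smooth functions through a generalization of Joris's theorem \cite{Jo}. Our proof of it uses Robinson's asymptotic field \cite{Ro} in place of the holomorphic approximation of \cite{Th}.

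\section{Basic definitions}

\subsection{Families}
In a \emph{smooth family}, the distribution $T\F^t$ and a transverse metric depend smoothly on the point and on $t$. Fix a Riemannian metric $g_*$ on $M$. Let $g^t$ be the bundle-like metric equal to $g_*$ on $T\F^t$ and to the transverse metric on its $g_*$-orthogonal complement. A smooth family is \emph{analytic} if $g^t$ and the orthogonal projection onto $T\F^t$ are real analytic in $t$, with values in the Banach space of $C^4$ tensors.

Let $\omega$ be a pointwise surjective $\R^q$-valued $1$-form. We write $X_1,\dots,X_q$ for the dual frame of the $g_*$-orthogonal complement of $\ker\omega$, and put $X(v)=\sum v^iX_i$. We give this complement the metric $\sum\omega^i\otimes\omega^i$. We call $\omega$ a \emph{parallelism} if $\iota_Zd\omega=0$ for all $Z\in\ker\omega$. Then $\ker\omega$ defines a transversely parallelizable foliation, whose \'Alvarez class we denote by $\xi(\omega)$. A smooth family of parallelisms is analytic if $t\mapsto\omega_t$ is analytic with values in the $C^4$ forms.

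\subsection{The \'Alvarez class}
Let $\kappa$ be the mean curvature form of a bundle-like metric. By \cite{AL1}, there is a closed basic form $\kappa_b$ such that
\begin{equation}\label{eq:kappa}
\int_M\langle\kappa-\kappa_b,\beta\rangle=0\qquad\text{for every basic $1$-form }\beta .
\end{equation}
Its class $\xi(\F)$ does not depend on the metric. We regard $H^1_b=H^1_b(M/\F)$ as the subspace of $H^1(M;\R)$ of classes with a representative vanishing on the leaves.

\subsection{A smoothness criterion}
Let $\Delta_h^k$ be the $k$-th difference with step $h$, and let $W^m$ be the $L^2$ Sobolev space of order $m$.

\begin{lemma}\label{lem:diff}
\begin{enumerate}
\item A continuous curve $w$ in a Banach space is smooth if $\Delta_h^kw=O(h^{k/2})$ locally uniformly for every $k$.
\item A curve of sections which is smooth in one space $W^s$ and locally bounded in every $W^m$ is smooth in every $W^m$.
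\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the description of H\"older--Zygmund spaces by differences \cite{DL}. Part (2) follows from (1) and $\|\cdot\|_{m}^2\le C\|\cdot\|_{s}\|\cdot\|_{2m-s}$.
\end{proof}

\section{Reduction to the transversely parallelizable case}\label{sec:frame}

Let $p\colon\widehat M\to M$ be a component of the transverse orthonormal frame bundle of $\F^{t_0}$. For $t$ near $t_0$, orthogonal projection and polar decomposition give an isometry between the normal bundles of $\F^{t_0}$ and $\F^t$. This identifies their frame bundles. The canonical form and the transverse Levi-Civita connection then make up a smooth family of parallelisms $\omega_t$ on $\widehat M$ \cite{Mo}. For an analytic family, $\omega_t$ is analytic in $t$ with values in the $C^3$ forms. The map $p^*$ is injective on $H^1$, and $\xi(\omega_t)=p^*\xi(t)$ by \cite[Lemma 7]{N2}.

A pointwise surjective form $\omega$ defines a connection on the trivial $\R^q$-bundle:
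\begin{equation}\label{eq:nabla}
\nabla v=\mathcal L_{X(v)}\omega=dv+\iota_{X(v)}d\omega .
\end{equation}
For a loop $\gamma$ with holonomy $R$, let $P_\gamma$ be the characteristic polynomial of $\bigwedge^*(R^2)\oplus\bigwedge^*(R^{-2})$. It is monic, its constant term is nonzero, and its coefficients depend analytically on $\omega\in C^1$.

\begin{lemma}\label{lem:root}
If $\omega$ is a parallelism, then $\exp(2\int_\gamma\xi(\omega))$ is a root of $P_\gamma$.
\end{lemma}

\begin{proof}
Sections of Molino's commuting sheaf $\mathcal C$ are local transverse fields commuting with the $X_i$, so they are parallel for $\nabla$. Hence the monodromy of $\mathcal C$ along $\gamma$ is the restriction of $R$ to an invariant subspace. By \cite{AL2} (see also \cite[Section 3]{N2}), the absolute value of its determinant is $\exp(\pm\int_\gamma\xi)$, the sign depending only on conventions.
\end{proof}

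Choose loops which give a basis of $H_1(M;\R)$, and use the periods along them as coordinates $\theta_1,\dots,\theta_b$ on $H^1(M;\R)$. For a general family we lift the loops to $\widehat M$. Near $t_0$ we obtain monic polynomials $P_j$ with nonzero constant terms such that
\begin{equation}\label{eq:root}
P_j\bigl(t,e^{2\xi_j(t)}\bigr)=0\qquad(1\le j\le b).
\end{equation}
Their coefficients are smooth, and analytic if the family is. In particular, $\xi$ is locally bounded and has finitely many limit values at each parameter.

\section{The \'Alvarez class as a centre of symmetry}\label{sec:eigen}

\subsection{Operators preserving basic sections}
Let $E$ be the pull-back of a vector bundle with connection $D$ by a map which is constant on the leaves of $\F$. A section is \emph{basic} if it is killed by $D_Z$ for every $Z$ tangent to $\F$.

\begin{lemma}\label{lem:resolvent}
Let $L$ be a second order operator on $E$ with the principal symbol of a Laplacian, which sends local basic sections to basic sections. Then its resolvent preserves smooth basic sections. So does the Riesz projection $\Pi$ for a circle around $0$, and so does the inverse of $(1-\Pi)L+\Pi$.
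\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_r$ span $T\F$. The commutator $[D_{Z_a},L]$ has order at most $2$ and kills local basic sections. In a foliated chart with a basic frame, each of its terms therefore contains a leafwise derivative. A partition of unity gives $[D_{Z_a},L]=\sum_c R_{ac}D_{Z_c}$ with $R_{ac}$ of order at most $1$.

If $(z-L)f$ is basic, then $w=(D_{Z_a}f)_a$ satisfies $(z-L-R)w=0$. For large real $z$ this forces $w=0$, by G\aa rding's inequality. The spectrum is discrete, so analytic continuation extends the conclusion to the whole resolvent set. Finally, $\Pi$ is a contour integral of the resolvent, and the inverse in question is $\Pi+\frac1{2\pi i}\oint z^{-1}(L-z)^{-1}dz$.
\end{proof}

\subsection{The principal eigenvalue}
Put $L=\dv\grad+\kappa^\sharp$. On local basic functions, $L$ is the Laplacian of the local Riemannian quotient. For a closed $1$-form $\theta$, locally equal to $du$, put $L_\theta f=e^{-u}L(e^uf)$.

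By the Krein--Rutman theorem, $L_\theta$ has exactly one eigenvalue $\lambda(\theta)$ with a positive eigenfunction. It is algebraically simple and has a positive adjoint eigendensity. It depends only on $[\theta]$, because adding an exact form to $\theta$ conjugates $L_\theta$. We put
\[
\Lambda(\theta)=\lambda(-\theta/2).
\]

Since $L$ maps onto a complement of the constants, each class $\eta$ has a unique representative $\widehat\eta$ for which $\dv\widehat\eta+\langle\kappa,\widehat\eta\rangle$ is constant. Let $Q$ be the symmetric matrix of the quadratic form $\eta\mapsto\int_M\bigl|\widehat\eta|_{T\F}\bigr|^2$.

These definitions make sense for any metric and any distribution of class $C^3$, integrable or not. The operator $L_\theta\colon C^{2,\alpha}\to C^{0,\alpha}$ is analytic in these data and in $\theta$. By perturbation of a simple eigenvalue, so are $\Lambda$ and $Q$.

\begin{proposition}\label{prop:sym}
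For a Riemannian foliation with a bundle-like metric:
\begin{enumerate}
\item The Hessian of $\Lambda$ is positive definite everywhere.
\item $\ker Q=H^1_b$.
\item $\xi\in H^1_b$, and $\Lambda(\xi+\eta)=\Lambda(\xi-\eta)$ for all $\eta\in H^1_b$.
\end{enumerate}
In particular, $\xi$ is the only critical point of $\Lambda|_{\ker Q}$.
\end{proposition}

\begin{proof}
(1) Choose the representative $\theta$ for which the principal eigenfunction is $1$. Then
\[
L_{\theta+s\eta}1=\lambda(\theta)+s\bigl(\dv\eta+\langle\kappa+2\theta,\eta\rangle\bigr)+s^2|\eta|^2 .
\]
Adding $dh$ to $\eta$ adds $(L_\theta-\lambda(\theta))h$ to the coefficient of $s$. We may thus assume that this coefficient is a constant $r$. Integrate against the adjoint eigendensity $m_s$ of $L_{\theta+s\eta}$ of mass one. This gives
\[
\lambda(\theta+s\eta)=\lambda(\theta)+sr+s^2\int|\eta|^2\,dm_s .
\]
The second derivative at $s=0$ is positive if $[\eta]\ne0$.

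(2) If $Q\eta=0$, then $\widehat\eta$ vanishes on the leaves. Conversely, let $\eta$ be closed and basic. The function $\dv\eta+\langle\kappa,\eta\rangle$ is basic, since locally it is $Lu$ with $u$ basic. By Lemma~\ref{lem:resolvent}, it equals $Lh$ plus a constant, with $h$ basic. So $\widehat\eta=\eta-dh$ is basic.

(3) Let $\theta$ be closed and basic, and put $\theta'=-\kappa_b-\theta$. The Riesz projection of $1$ for the eigenvalue $\lambda(\theta)$ is a positive eigenfunction $f$ of $L_\theta$. It is basic by Lemma~\ref{lem:resolvent}. Let $f'$ be the corresponding function for $\theta'$. Integration by parts and \eqref{eq:kappa} give
\begin{align*}
\int f'L_\theta f&=-\int\langle df+f\theta,\,df'-f'\theta\rangle+\int\langle\kappa,\,f'(df+f\theta)\rangle\\
&=-\int\langle df+f\theta,\,df'+f'\theta'\rangle .
\end{align*}
The last expression is symmetric in $(f,\theta)$ and $(f',\theta')$. Hence $\lambda(\theta)=\lambda(\theta')$, which is the claim.
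\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
We have $b_1(t)=\dim\ker Q_t$, which is upper semicontinuous. For $t$ near $t_0$, let $Y_t$ be the sum of the eigenspaces of $Q_t$ for the eigenvalues close to $0$. It has dimension $b_1(t_0)$ and depends smoothly on $t$, or analytically if the family does. By Proposition~\ref{prop:sym}(1) and the implicit function theorem, $\Lambda_t|_{Y_t}$ has a critical point with the same regularity. If $b_1(t)=b_1(t_0)$, then $Y_t=\ker Q_t$ and this critical point is $\xi(t)$.
\end{proof}

\section{Analytic families}\label{sec:rational}

\subsection{Local rationality}

\begin{proposition}\label{prop:rational}
Let $\Lambda$, $Q$ and the $P_j$ be analytic in a parameter $x$ near $0\in\R^n$. Let $S$ be a set with $0\in\overline S$, on which they are the data of Riemannian foliations of $M$ with \'Alvarez classes $\xi(x)$. Assume that $\xi|_S$ extends continuously to $0$. Then, near $0$:
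\begin{enumerate}
\item Each $\xi_j$ satisfies on $S$ a monic equation with analytic coefficients.
\item There are analytic maps $\varphi$ and $\psi$, with values in $\R$ and $H^1(M;\R)$, such that $\varphi\,\xi=\psi$ on $S$ and the germ of $\varphi|_S$ is nonzero.
\end{enumerate}
\end{proposition}

\begin{proof}
All functions on $S$ are regarded as germs at $0$. Let $\xi^0$ be the limit of $\xi$. Weierstrass preparation applied to $P_j(x,e^{2\theta_j})$ gives (1), with polynomials which are distinguished in $\theta_j-\xi_j^0$.

Let $A$ be the ring of restrictions to $S$ of analytic germs. It is reduced and Noetherian. To prove (2) we may remove from $S$ the zeros of a nonzero element of $A$, and afterwards multiply $\varphi$ and $\psi$ by this element. Taking an element which lies in all minimal primes except one, we make $A$ a domain. Next we remove the zeros of a nonzero minor $\nu$ of $Q$ of maximal size. Cramer's rule gives $v_1,\dots,v_k\in A^b$ which form a basis of $\ker Q_x$ at each $x\in S$. After renumbering the coordinates, we have
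\begin{equation}\label{eq:cramer}
\nu w=w_1v_1+\dots+w_kv_k\qquad(w\in\ker Q_x).
\end{equation}

Let $B$ be the ring of germs $F(x,\xi(x))$ on $S$, with $F$ analytic at $(0,\xi^0)$. By Weierstrass division, $B$ is a finite local $A$-algebra with residue field $\R$. Let $C$ be the quotient of $B\otimes_AB$ by its $A$-torsion. It is a Noetherian local ring, with maximal ideal $\mathfrak m$. Let $\xi'$ and $\xi''$ be the two images of $\xi$ in $C^b$, and put $\delta=\xi''-\xi'\in\mathfrak m^{\oplus b}$.

It suffices to prove that $\delta=0$. Indeed, over the fraction field of $A$, the equality $\xi_j\otimes1=1\otimes\xi_j$ forces $\xi_j$ to be a scalar. Clearing denominators then gives (2).

By Proposition~\ref{prop:sym}(3), the $\theta$-derivatives of $\Lambda$ of odd order at $\xi$ vanish when all their arguments are among the $v_i$. By \eqref{eq:cramer}, $\nu\delta=\sum_{i\le k}\delta_iv_i$. Since $C$ is torsion free, the odd derivatives at $\xi'$ and at $\xi''$ also vanish when some of their arguments are $\delta$. Fix $i$ and $N$, and consider
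\[
g(s)=D\Lambda(x,\xi'+s\delta)\,v_i\in(C/\mathfrak m^N)[s].
\]
This is a well-defined polynomial, since modulo $\mathfrak m^N$ we may replace $D\Lambda$ by a Taylor polynomial at $(0,\xi^0)$. Expanding at $s=0$ and at $s=1$, we find $g(-s)=-g(s)=g(2-s)$. A periodic polynomial over a $\mathbb Q$-algebra is constant, so $g'(0)=0$. As $N$ is arbitrary, Krull's intersection theorem gives $D^2\Lambda(x,\xi')(\delta,v_i)=0$ in $C$.

It follows that $h=\det\bigl(D^2\Lambda(x,\xi)(v_i,v_l)\bigr)\in B$, acting through the first factor, kills $\delta_1,\dots,\delta_k$. By Proposition~\ref{prop:sym}(1), $h$ has no zero on $S$, so it is not a zero divisor in $B$. A monic equation of least degree for $h$ over $A$ therefore has a nonzero constant term, and this term is a multiple of $h$. Hence $\delta_1=\dots=\delta_k=0$. Then $\nu\delta=0$, and so $\delta=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:analytic}}
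The set $U^*$ is where $Q$ has maximal rank, which gives the first assertion. It is dense, so local analytic extensions of $\xi|_{U^*}$ agree on overlaps. It remains to construct one near a given $t_0$.

By \eqref{eq:root}, a neighbourhood of $t_0$ is a finite union of sets along each of which $\xi$ has a limit at $t_0$. The ring $\mathcal O$ of analytic germs at $t_0$ is a domain, so on one of these sets, say $S$, no nonzero germ vanishes. Apply Proposition~\ref{prop:rational} to $S$. The coordinates of $\Xi=\psi/\varphi$ satisfy the monic equations of part (1). Since $\mathcal O$ is integrally closed, $\Xi$ is analytic.

Choose $\nu$ and the $v_i$ over $\mathcal O$ as in \eqref{eq:cramer}. The analytic germs $Q\,\Xi$ and $D\Lambda(\Xi)v_i$ vanish on $S\cap\{\varphi\nu\neq0\}$, hence identically. By Proposition~\ref{prop:sym}, $\Xi=\xi$ wherever $\nu\ne0$. By Theorem~\ref{thm:strata}, the equality extends to $U^*$. \qed

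\section{A finite-dimensional model}\label{sec:model}

\begin{proposition}\label{prop:model}
Let $\{\omega_t\}$ be a smooth family of parallelisms of $M$ over an interval containing $0$. There are
\begin{itemize}
\item a ball $\mathbb B\subset\R^n$ centred at $0$ and an analytic map $x\mapsto\omega[x]$ from $\mathbb B$ to the pointwise surjective $C^4$ forms,
\item the zero set $\V$ of an analytic function on $\mathbb B$, and
\item a smooth curve $\mu$ in $\V$, defined near $0$, with $\mu(0)=0$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item For $x\in\V$, the form $\omega[x]$ is a smooth parallelism. Every analytic arc in $\V$ gives an analytic family of parallelisms.
\item $\xi(\omega[\mu(t)])=\xi(\omega_t)$.
\end{enumerate}
\end{proposition}

We may change the parallelism of $\F^t=\ker\omega_t$, and we may pull back by an isotopy. Neither operation affects $\xi$. We use them to make $\omega_t$ part of a solution of an elliptic system. Throughout, $t$ is small and $s>\dim M/2+5$ is a fixed integer. For elliptic regularity of quasilinear systems, with local bounds, see \cite[Chapter 14]{Ta}.

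\subsection{A common fibration}\label{sec:fibration}
Let $\B$ be the algebra of smooth families $h_t$ of functions, defined for small $t$, with $h_t$ basic for $\F^t$. Let $\B_0$ consist of their values at $t=0$. The algebra $\B$ is stable under the $X_i$ and contains the components of $d\omega_t(X_i,X_j)$.

The flows of the $X_i$ and of smooth families of leafwise fields act on $\B$. At $t=0$ they generate a transitive group. So the differentials of the elements of $\B_0$ span a subbundle of $T^*M$. Choose a finite tuple $\mathbf h_t$ in $\B$ such that $d\mathbf h_0$ spans this subbundle. The components of the fibres of $\mathbf h_0$ are compact leaves without holonomy. They are therefore the fibres of a submersion $\pi\colon M\to V$ onto a closed manifold. Every element of $\B_0$ is a function on $V$, and $\mathbf h_0=\iota\circ\pi$ for an immersion $\iota$.

Let $\pi_t(x)$ be the point near $\pi(x)$ at which the normal space of $\iota$ contains $\mathbf h_t(x)$. Locally $\pi_t$ is a function of $\mathbf h_t$. Thus $\pi_t\colon M\to V$ is a smooth family of submersions, constant on the leaves of $\F^t$, with $\pi_0=\pi$. By Ehresmann's theorem, after an isotopy we have $\pi_t=\pi$.

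Since $X_i\mathbf h_0$ has its components in $\B_0$, we have $d\pi=\rho\,\omega_0$ for a surjective bundle map $\rho\colon V\times\R^q\to TV$. Let $\sigma$ be a right inverse of $\rho$. Replace $\omega_t$ by $\omega_t+\sigma(d\pi-\rho\,\omega_t)$, which is again a parallelism of $\F^t$. Now $\omega_t$ belongs to the affine space
\[
\mathcal T=\{\omega\mid\rho\,\omega=d\pi\}=\omega_0+\Omega^1(M;E_0),\qquad E_j=\pi^*\bigl(\textstyle\bigwedge^j\R^{q*}\otimes\ker\rho\bigr).
\]

\subsection{The operators}
Let $\omega\in\mathcal T$ be close to $\omega_0$. For a $j$-linear map $f$ on $\R^q$, write $\omega^*f$ for the form $f(\omega\,\cdot,\dots,\omega\,\cdot)$. We have $d\omega_0=\omega_0^*c$, where $c$ is defined on $V$.

The form $d\omega-\omega^*c$ takes values in $E_0$. To see this, let $\rho_i$ be the images under $\rho$ of the standard basis. For $h\in C^\infty(V)$ we have $dh=\sum(\rho_ih)\omega^i$, and so
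\[
\sum(\rho_ih)\,d\omega^i=-\sum(\rho_j\rho_ih)\,\omega^j\wedge\omega^i .
\]
The case $\omega=\omega_0$ shows that the right side equals $\sum(\rho_ih)\,\omega^*c^i$ for every $\omega$. Let $f(\omega)\in\Gamma(E_2)$ be given by the values of $d\omega-\omega^*c$ on the pairs $(X_i,X_j)$. For a parallelism, $f(\omega)$ is basic and $d\omega=\omega^*(c+f(\omega))$.

Let $D$ be the pull-back of a connection on $\ker\rho$. Let $Z_\alpha$ be the $g_*$-orthogonal projections to $\ker\omega$ of finitely many fixed fields spanning $TM$. With $\varepsilon^i$ the standard basis of $\R^{q*}$ and $\iota_i$ the dual contractions, put
\[
\partial_\omega=\sum\varepsilon^i\wedge D_{X_i},\qquad\partial'_\omega=\sum\iota_iD_{X_i},\qquad\Delta'_\omega=\sum D_{Z_\alpha}^2 .
\]
For $a\in\Gamma(E_1)$ put $\omega^a=\omega+\omega^*a$. If $a$ is small, this is an element of $\mathcal T$ with the same kernel as $\omega$. We have $f(\omega_0)=0$. The derivative of $a\mapsto f(\omega_0^a)$ at $0$ is $\partial_{\omega_0}+l$, where $l\colon E_1\to E_2$ is a bundle map defined on $V$. On $\Gamma(E_1)$ put
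\[
\Box_\omega=\partial'_\omega(\partial_\omega+l)+\partial_\omega\partial'_\omega+\Delta'_\omega .
\]
Its principal symbol is that of $\sum X_i^2+\sum Z_\alpha^2$. If $\omega$ is a parallelism, then $\partial_\omega$ and $\partial'_\omega$ preserve local basic sections and $\Delta'_\omega$ kills them. So Lemma~\ref{lem:resolvent} applies to $\Box_\omega$.

Fix a circle around $0$ which neither meets nor encloses a nonzero eigenvalue of $\Box_{\omega_0}$. Let $\Pi_\omega$ be the Riesz projection of $\Box_\omega$ for this circle, and put $\Pi_t=\Pi_{\omega_t}$.

\subsection{Normalizing the parallelism}
For small $a\in W^{s+2}(E_1)$, define elements of $W^s(E_1)$ by
\begin{align*}
\E_t(a)&=\partial'_{\omega_t^a}f(\omega_t^a)+\partial_{\omega_t^a}\partial'_{\omega_t}a+\Delta'_{\omega_t}a,\\
\Phi_t(a)&=(1-\Pi_t)(1-\Pi_{\omega_t^a})\E_t(a)+\Pi_ta .
\end{align*}
They are smooth in $(t,a)$ and vanish at $(0,0)$. The derivative of $\E_0$ at $0$ is $\Box_{\omega_0}$. So the derivative of $\Phi_0$ at $0$ is $B_0$, where $B_t=(1-\Pi_t)\Box_{\omega_t}+\Pi_t$.

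Hence $a\mapsto a-B_t^{-1}\Phi_t(a)$ is a contraction of a small ball. Its fixed point $a_t$ is smooth in $t$, and $a_0=0$. By Lemma~\ref{lem:resolvent}, the contraction preserves smooth basic sections. Iterating from $0$ shows that $a_t$ is basic for $\F^t$.

Put $\omega'_t=\omega_t^{a_t}$ and $e_t=\E_t(a_t)$. The equation $\Phi_t(a_t)=0$ gives $(1-\Pi_t)w=0$ for $w=(1-\Pi_{\omega'_t})e_t$. Thus $w=(\Pi_t-\Pi_{\omega'_t})w$. The two projections are close, so $w=0$, that is,
\begin{equation}\label{eq:low}
e_t=\Pi_{\omega'_t}e_t .
\end{equation}

Suppose that $a_t$ is locally bounded in $W^m$, with $m\ge s+2$. The coefficients of $\Box_{\omega'_t}$ are then locally bounded in $W^{m-1}$. By \eqref{eq:low}, $e_t$ is locally bounded in $W^m$. The operator $\E_t$ is quasilinear and elliptic for small $t$ and $a$, so $a_t$ is locally bounded in $W^{m+1}$. By induction and Lemma~\ref{lem:diff}, $\omega'_t$ is a smooth family of parallelisms of $\F^t$.

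Put $f_t=f(\omega'_t)$ and $y_t=\partial'_{\omega_t}a_t$. Consider $z$ times the characteristic polynomial of $\Box_{\omega'_t}$ on the range of $\Pi_{\omega'_t}$. Let $N$ be its degree and $G_t$ its companion matrix. By \eqref{eq:low}, the tuple $\mathbf e_t=(\Box_{\omega'_t}^{\,i}e_t)_{0\le i<N}$ satisfies $\Box_{\omega'_t}\mathbf e_t=G_t\mathbf e_t$. The sections $f_t$, $y_t$ and $\mathbf e_t$ are basic and vanish at $t=0$.

\subsection{Normalizing by an isotopy}
For $v\in\Gamma(E_0)$, the field $X(v)$ defined by $\omega_0$ is tangent to the fibres of $\pi$. Let $\phi_v$ be its exponential along these fibres. Then $\phi_v^*$ preserves $\mathcal T$ and acts on the sections of $E_j$. The derivative of $v\mapsto\phi_v^*\omega_0$ at $0$ is the connection \eqref{eq:nabla} of $\omega_0$, restricted to $E_0$. Denote it by $\nabla$ and its formal adjoint by $\nabla^*$.

The operator $\nabla^*\nabla$ is invertible on $(\ker\nabla)^\perp$, and this space contains the range of $\nabla^*$. By the implicit function theorem, the quasilinear elliptic equation
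\[
\nabla^*(\phi_v^*\omega'_t-\omega_0)=0
\]
has a small solution $v_t\perp\ker\nabla$, with $v_0=0$. It is jointly smooth by elliptic regularity and Lemma~\ref{lem:diff}.

Pull back $\omega'_t$, $f_t$, $y_t$ and $\mathbf e_t$ by $\phi_{v_t}$. The relations between them persist, because on basic sections our operators do not depend on $g_*$. We obtain a smooth curve $w_t$ of solutions $w=(\omega,f,y,\mathbf e,G)$, with $\omega\in\mathcal T$, of the system
\begin{gather}
d\omega=\omega^*(c+f),\qquad\nabla^*(\omega-\omega_0)=0,\label{eq:s1}\\
\partial_\omega f=R(f),\qquad\partial'_\omega f+\partial_\omega y=e,\qquad D_{Z_\alpha}f=0,\qquad D_{Z_\alpha}y=0,\label{eq:s2}\\
\Box_\omega\mathbf e=G\mathbf e .\label{eq:s3}
\end{gather}
Here $e$ is the first entry of $\mathbf e$. The first equation of \eqref{eq:s2} is the Bianchi identity, obtained by differentiating the first equation of \eqref{eq:s1} and eliminating $d\omega$. Its right side $R(f)$ is a fibrewise polynomial in $f$ with coefficients defined on $V$.

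\subsection{Proof of Proposition~\ref{prop:model}}
Take $\omega$, $f$, $y$ in $W^{s+1}$ and $\mathbf e$ in $W^{s+2}$. Then the system reads $\Psi(w)=0$, for an analytic map $\Psi$ of Hilbert spaces with values in $W^s$.

At $w_0$, the principal parts of \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3} act separately on $\omega$, $(f,y)$ and $\mathbf e$. Each has injective symbol. This is clear for \eqref{eq:s1} and \eqref{eq:s3}. For \eqref{eq:s2}, consider a covector $\zeta\ne0$. If $\zeta$ is nonzero on $\ker\omega_0$, the last two symbols are injective. Otherwise $\zeta$ is an element of $\R^{q*}$, and the kernel is given by $\zeta\wedge f=0$ and $\iota_\zeta f+y\,\zeta=0$. Contracting the second equation with $\zeta$ gives $y=0$, and then $f=0$.

Consequently $D\Psi(w_0)$ has finite-dimensional kernel and closed range. Compose $\Psi$ with the orthogonal projection onto this range. Near $w_0$, the zero set of the composite is the graph of an analytic map over a ball $\mathbb B$ in the kernel. Write $w[x]$ for its points and $\omega[x]$ for their first components. Let $\V$ be the zero set of $\|\Psi(w[x])\|^2$, and let $\mu(t)$ be the projection of $w_t-w_0$ to the kernel. Then $w_t=w[\mu(t)]$, which proves (2).

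Apply elliptic regularity to \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3} in turn. Each round gains one derivative. So for $x\in\V$, the solutions $w[x]$ are smooth and locally bounded in every $W^m$. By \eqref{eq:s1}, $\omega[x]$ is a parallelism. Lemma~\ref{lem:diff}(2) now gives (1). \qed

\section{Smoothness of the \'Alvarez classes}\label{sec:smooth}

\subsection{A generalization of Joris's theorem}
Joris \cite{Jo} proved that $f$ is smooth if $f^2$ and $f^3$ are. This is the case $(\varphi_0,\psi_0,\varphi_1,\psi_1)=(f^2,f^3,1,0)$ of the next lemma.

\begin{lemma}\label{lem:joris}
Let $f$ be a locally H\"older function on an open interval, which satisfies a monic equation with smooth coefficients. Suppose that there are smooth functions $\varphi_j$, $\psi_j$ and constants $C,\epsilon>0$ such that $\varphi_m$ has no zero and
\begin{equation}\label{eq:loj}
|\varphi_jf-\psi_j|\le C\Bigl(\sum_{i<j}|\varphi_i|\Bigr)^{\epsilon}\qquad(0\le j\le m).
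\end{equation}
Then $f$ is smooth.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:diff}(1), there are an integer $k\geq1$, points $t_n$ in a compact subinterval and steps $h_n\to0^+$ with
\begin{equation}\label{eq:bad}
|\Delta_{h_n}^kf(t_n)|\ge h_n^{k/2}.
\end{equation}
Fix a non-principal ultrafilter. For a real sequence $a=(a_n)$, let $|a|_*$ be the limit of $|a_n|^{1/\log(1/h_n)}$ along it. The sequences with $|a|_*<\infty$, modulo those with $|a|_*=0$, form a field with an ultrametric absolute value. Let $\mathbb K$ be its completion. Bounded sequences have absolute value at most $1$, and the class $h$ of $(h_n)$ has $|h|_*=e^{-1}$.

Put $r=e^{-1/3}=|h^{1/3}|_*$. Let $T$ be the Tate algebra of power series over $\mathbb K$ which converge on $|z|_*\le r$. It is a principal ideal domain, its Gauss norm is multiplicative, and its nonzero elements have finitely many zeros \cite{BGR}. Let $\mathbb D$ be the set of classes of sequences $z$ with $|z|_*\le r$. It is infinite and has no isolated point.

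A smooth function $u$ gives an element
\[
\widehat u(z)=\sum_i\bigl[u^{(i)}(t_n)/i!\bigr]z^i\in T
\]
of norm at most $1$. By Taylor's formula, $\widehat u(z)=[u(t_n+z_n)]$ for $z\in\mathbb D$. Since $f$ is H\"older, the formula $\widehat f(z)=[f(t_n+z_n)]$ defines a continuous function on $\mathbb D$.

We have $\widehat\varphi_m\ne0$. Let $j$ be the least index with $\widehat\varphi_j\ne0$. By \eqref{eq:loj}, $\widehat\varphi_j\widehat f=\widehat\psi_j$ on $\mathbb D$. So $F=\widehat\psi_j/\widehat\varphi_j$ satisfies the monic equation of $f$ at infinitely many points, hence identically. As $T$ is integrally closed, $F\in T$. The coefficients of the equation have norm at most $1$, so $F$ does too. Thus $F=\sum F_iz^i$ with $|F_i|_*\le r^{-i}$.

The functions $F$ and $\widehat f$ agree outside a finite set. By continuity they agree on $\mathbb D$. The $k$-th difference kills polynomials of degree less than $k$, so
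\[
\bigl|\Delta_h^k\widehat f(0)\bigr|_*\le\sup_{i\ge k}\,r^{-i}e^{-i}=e^{-2k/3}<e^{-k/2}.
\]
This contradicts \eqref{eq:bad}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:arc}}
By Boman's theorem \cite{Bo}, a map which is smooth along all smooth curves is smooth. By this and Section~\ref{sec:frame}, it suffices to prove the following. Let $\{\omega_t\}$ be a smooth one-parameter family of parallelisms of a closed manifold on which all analytic one-parameter families of parallelisms have continuous \'Alvarez class. Then $\xi(\omega_t)$ is smooth near $t=0$.

Apply Proposition~\ref{prop:model}. The data $\Lambda$, $Q$, $P_j$ of $\omega[x]$ are analytic on $\mathbb B$. For $x\in\V$ put $\xi(x)=\xi(\omega[x])$. We use the basic properties of subanalytic sets from \cite{BM}.

We first show that $\xi$ is continuous on $\V$. It is locally bounded by \eqref{eq:root}. By Proposition~\ref{prop:sym}, its graph consists of the pairs $(x,\theta)$ with $x\in\V$ and $Q_x\theta=0$ such that $D\Lambda_x(\theta)\eta=0$ for all unit vectors $\eta\in\ker Q_x$. So the graph is subanalytic.

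Suppose that $(x_1,\theta)$ lies in the closure of the graph, with $x_1\in\V$ and $\theta\ne\xi(x_1)$. Curve selection gives an analytic arc through this point which lies in the graph for positive values of the parameter. By analyticity, its projection lies in $\V$ for negative values too. By Proposition~\ref{prop:model}(1), this is an analytic family with discontinuous \'Alvarez class, contrary to the hypothesis.

Put $S_0=\V$. As long as $0\in S_j$, let $\varphi_j$, $\psi_j$ be given by Proposition~\ref{prop:rational} for $S_j$, and put $S_{j+1}=S_j\cap\{\varphi_j=0\}$. The ideals of the germs $S_j$ increase strictly. So the process stops at an index $m$ with $\varphi_m(0)\ne0$.

Now intersect $\V$ with a small closed ball. The \L ojasiewicz inequality \cite[Theorem 6.4]{BM} concerns continuous subanalytic functions $u$, $v$ on a compact subanalytic set. It says that $|u|\le C|v|^\epsilon$ if $u$ vanishes wherever $v$ does. It gives
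\[
|\varphi_j\xi-\psi_j|\le C\Bigl(\sum_{i<j}|\varphi_i|\Bigr)^\epsilon,\qquad|\xi(x)-\xi(x')|\le C|x-x'|^\epsilon .
\]
Compose with the smooth curve $\mu$. Together with Proposition~\ref{prop:rational}(1), this shows that Lemma~\ref{lem:joris} applies to each coordinate of $\xi(\mu(t))=\xi(\omega_t)$. \qed

\subsection{Proof of Theorem~\ref{thm:free}}
The group $\pi_1\widehat M$ maps to $\pi_1M$ with abelian kernel, so it has no non-abelian free subgroup either. By Theorems~\ref{thm:arc} and~\ref{thm:analytic}, it suffices to prove that $\xi(\omega_t)$ is continuous at $t=0$ for an analytic one-parameter family of parallelisms on a manifold with no such subgroup. We call this manifold $M$ again.

By Theorem~\ref{thm:analytic}, $\xi(t)=\Xi(t)$ for small $t\ne0$. It is enough to find nonzero $t_n\to0$ and classes $\eta_n\in H^1_b(M/\F^{t_n})$ converging to $\xi(0)$. Indeed, put $\delta=\Xi(0)-\xi(0)\in\ker Q_0$. Passing to the limit in $D\Lambda_{t_n}(\Xi(t_n))(\Xi(t_n)-\eta_n)=0$ gives $D\Lambda_0(\Xi(0))\delta=0$. Also $D\Lambda_0(\xi(0))\delta=0$. Strict convexity then gives $\delta=0$.

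Take $\B$ and $\pi_t$ from Section~\ref{sec:fibration}, without applying the isotopy. Let $E^t\subset M\times\R^q$ be the subbundle defined by $d\pi_t(X(v))=0$. If $h\in\B$, then $h_0=u\circ\pi$ for some $u\in C^\infty(V)$, and $(h_t-u\circ\pi_t)/t$ is again in $\B$. By iteration, $X(v)h=O(t^\infty)$ for every smooth family of sections $v$ of $E^t$.

We apply this twice, with the connections \eqref{eq:nabla} of the forms $\omega_t$.
\begin{itemize}
\item Write $d(u\circ\pi_t)=\sum h_i\omega_t^i$ with $h_i\in\B$. The Lie derivative of this form along $X(v)$ vanishes, so $\sum h_i(\nabla v)^i=O(t^\infty)$.
\item Write $d\omega_t=\omega_t^*c_t$ with the components of $c_t$ in $\B$. Taking the Lie derivative along $X(v)$ shows that the curvature of $\nabla$ applied to $v$ is $\omega_t^*(X(v)c_t)=O(t^\infty)$.
\end{itemize}
Thus, modulo $t^\infty$, the subbundle $E^t$ is parallel and flat.

Fix a base point $o$. The holonomy of each loop at $o$ is analytic in $t$. Let $K\subset\R\{t\}^q$ be the module of vectors fixed by all contractible loops. It is a direct summand, and $\pi_1M$ acts on it. Write $K_t\subset\R^q$ for its fibres.

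The Taylor series of a smooth vector $v(t)\in E^t_o$ is fixed by the contractible loops. Since $\R[[t]]$ is flat over $\R\{t\}$, it lies in $K\otimes\R[[t]]$. Hence $E^0_o\subset K_0$. The commuting sheaf of $\F^0$ is tangent to the leaf closures, so its stalk $\mathcal C_o$ is contained in $E^0_o$. It is therefore a subrepresentation of $K_0$.

By the Tits alternative \cite{Ti}, the image of $\pi_1M$ in $GL(K)$ is virtually solvable. By the Lie--Kolchin theorem, there is a normal subgroup $\Gamma\subset\pi_1M$ of finite index whose commutator subgroup acts unipotently on $K$, hence on each $K_t$. So $\Gamma$ preserves a full flag in $K_t\otimes\mathbb C$. Choose nonzero $t_n\to0$ along which these flags converge. The characters $\chi_{j,n}$ of their graded pieces converge to characters $\chi_j$. The composition factors of $\mathcal C_o\otimes\mathbb C$ are among the $\chi_j$. By the theorem of \cite{AL2} quoted in Lemma~\ref{lem:root},
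\[
\xi(0)|_\Gamma=\pm\sum_{j\in J}\log|\chi_j|
\]
for some set of indices $J$.

On the covering of $M$ with group $\Gamma$, each member of the $n$-th flag extends to a flat parallel subbundle of the trivial $\mathbb C^q$-bundle. Let $\tau$ be a local parallel section of its determinant. Then $d\log|\tau|$ is a globally defined closed form. It vanishes on the leaves, because $\nabla$ is the trivial connection along them. Hence each $\log|\chi_{j,n}|$ is a basic class on the covering. Averaging $\pm\sum_{j\in J}\log|\chi_{j,n}|$ over the deck group gives the required classes $\eta_n$. \qed

\section{An example}\label{sec:example}

Consider a Lie foliation with Maurer--Cartan form $\omega$ on a closed orientable manifold, with orientable basic fibration. The hypotheses (a)--(d) of \cite[Proposition 21]{N1} hold if the auxiliary fibration there is the map to a point. Part (ii) of that proposition then asserts that $\xi$ is represented by
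\[
\widetilde\kappa_b=\sum_i(\text{mean value of }\kappa(X_i))\;\omega^i .
\]
We show that this can fail.

Let $N$ be the mapping torus of a matrix in $SL_2(\mathbb Z)$ with eigenvalues $\lambda^{\pm1}$, where $\lambda>1$. It has a coframe $\alpha=(\log\lambda)\,ds$, $\beta=\lambda^sdy$, $\gamma=\lambda^{-s}dz$, with
\[
d\alpha=0,\qquad d\beta=\alpha\wedge\beta,\qquad d\gamma=-\alpha\wedge\gamma .
\]
The kernel of $(\alpha,\beta)$ is Carri\`ere's flow \cite{Ca}. On $N\times S^1$, with angle coordinate $\vartheta$, put
\[
\omega^1=\cos\vartheta\,\alpha+\sin\vartheta\,\beta,\qquad\omega^2=-\sin\vartheta\,\alpha+\cos\vartheta\,\beta,\qquad\omega^3=d\vartheta+\beta .
\]
Then
\[
d\omega^1=\omega^3\wedge\omega^2,\qquad d\omega^2=-\omega^3\wedge\omega^1,\qquad d\omega^3=\omega^1\wedge\omega^2 .
\]
So $\omega$ defines an $\mathfrak{sl}_2(\R)$-Lie flow. Its basic fibration is a $T^2$-bundle over $T^2$, and it is orientable.

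For the metric which makes $(\omega^1,\omega^2,\omega^3,\gamma)$ orthonormal, Rummler's formula gives
\[
\kappa=\alpha=\cos\vartheta\,\omega^1-\sin\vartheta\,\omega^2 .
\]
This form is basic and not exact, so $\xi=[\alpha]\ne0$. Its coefficients have mean value zero, so $\widetilde\kappa_b=0$.

In \cite{N1} the proposition is applied only to the fibration of Section~\ref{sec:fibration}, which is determined by a family. We do not know whether a failure of this kind can occur for that fibration.

\begin{thebibliography}{99}
\bibitem{AL1} J.~A. \'Alvarez L\'opez, \emph{The basic component of the mean curvature of Riemannian foliations}, Ann. Global Anal. Geom. \textbf{10} (1992), 179--194.
\bibitem{AL2} J.~A. \'Alvarez L\'opez, \emph{On the first secondary invariant of Molino's central sheaf}, Ann. Polon. Math. \textbf{64} (1996), 253--265.
\bibitem{BM} E. Bierstone and P.~D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.
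\bibitem{Bo} J. Boman, \emph{Differentiability of a function and of its compositions with functions of one variable}, Math. Scand. \textbf{20} (1967), 249--268.
\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean Analysis}, Springer, 1984.
\bibitem{Ca} Y. Carri\`ere, \emph{Flots riemanniens}, Ast\'erisque \textbf{116} (1984), 31--52.
\bibitem{DL} R.~A. DeVore and G.~G. Lorentz, \emph{Constructive Approximation}, Springer, 1993.
\bibitem{Jo} H. Joris, \emph{Une $C^\infty$-application non-immersive qui poss\`ede la propri\'et\'e universelle des immersions}, Arch. Math. \textbf{39} (1982), 269--277.
\bibitem{KN} J. Koll\'ar and K. Nowak, \emph{Continuous rational functions on real and $p$-adic varieties}, Math. Z. \textbf{279} (2015), 85--97.
\bibitem{Ku} M. Kuranishi, \emph{New proof for the existence of locally complete families of complex structures}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965, 142--154.
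\bibitem{LS} J.~L. Lebowitz and H. Spohn, \emph{A Gallavotti--Cohen-type symmetry in the large deviation functional for stochastic dynamics}, J. Stat. Phys. \textbf{95} (1999), 333--365.
\bibitem{Ma} A. Mason, \emph{An application of stochastic flows to Riemannian foliations}, Houston J. Math. \textbf{26} (2000), 481--515.
\bibitem{Me} G. Meigniez, \emph{Holonomy groups of solvable Lie foliations}, Integrable Systems and Foliations, Progr. Math. \textbf{145}, Birkh\"auser, 1997, 107--146.
\bibitem{Mo} P. Molino, \emph{Riemannian Foliations}, Progr. Math. \textbf{73}, Birkh\"auser, 1988.
\bibitem{N1} H. Nozawa, \emph{Continuity of the \'Alvarez class under deformations}, J. Reine Angew. Math. \textbf{673} (2012), 125--159. We refer to the text and numbering of arXiv:1009.1098.
\bibitem{N2} H. Nozawa, \emph{Rigidity of the \'Alvarez class}, Manuscripta Math. \textbf{132} (2010), 257--271; arXiv:0909.1125.
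\bibitem{Ro} A. Robinson, \emph{Function theory on some nonarchimedean fields}, Amer. Math. Monthly \textbf{80} (1973), no.~6, part~II, 87--109.
\bibitem{Ta} M.~E. Taylor, \emph{Partial Differential Equations III}, Springer, 1996.
\bibitem{Th} V. Thilliez, \emph{Functions with ultradifferentiable powers}, arXiv:1909.00177.
\bibitem{Ti} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.
\end{thebibliography}

\end{document}
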